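\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vm}{\vc{m}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\ep}{\varepsilon}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\dist}{\mathrm{dist}}

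\title{On strong continuity of weak solutions to the compressible Euler system: a short proof by random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbatiello and Feireisl proved that Riemann integrable initial data give rise to infinitely many bounded weak solutions of the compressible Euler system whose total energy is, up to a constant, a prescribed Riemann integrable function. Consequently, admissible solutions may fail to be strongly continuous at every point of a given countable set of times. We give a short proof of both results that quotes nothing from the theory of convex integration. Explicit plane waves are added with random signs, and the iteration converges because its increments are orthogonal. The proof also covers lower semicontinuous energy profiles.
\end{abstract}

\section{Introduction}
\label{I}

Let $\Omega \subset \R^d$, $d=2,3$, be a bounded domain and $0<T<\infty$. The density $\vr$ and the momentum $\vm$ of a barotropic inviscid fluid confined to $\Omega$ obey the \emph{Euler system}
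\begin{equation} \label{i1}
\partial_t \vr + \Div \vm = 0,\qquad
\partial_t \vm + \Div \left( \frac{\vm \otimes \vm}{\vr} \right) + \Grad p(\vr) = 0
\end{equation}
in $Q = (0,T) \times \Omega$, together with
\begin{equation} \label{i2}
\vm \cdot \vc{n}|_{\partial \Omega} = 0, \qquad \vr(0, \cdot) = \vr_0, \quad \vm(0, \cdot) = \vm_0 .
\end{equation}
The total energy is
\[
\mathcal{E}(t) = \intO{ \left[ \frac{1}{2} \frac{|\vm|^2}{\vr} + P(\vr) \right](t,\cdot) }, \qquad P'(\vr)\vr - P(\vr) = p(\vr).
\]

Weak solutions of this problem are far from unique, as shown by De Lellis and Sz\'ekelyhidi \cite{DS}, Chiodaroli \cite{Ch} and Feireisl \cite{Fe}. Abbatiello and Feireisl \cite{AF} proved that $\mathcal{E}$ can be any Riemann integrable function plus a large constant, and deduced that admissible solutions can be strongly discontinuous on a dense set of times. Their proof takes as given the constant coefficient \emph{Oscillatory Lemma} of \cite{DS}, which rests on the computation of a convex hull, Carath\'eodory's theorem and localized plane waves. That lemma is rescaled and then extended to Riemann integrable coefficients by a domain decomposition and a diagonal argument. The solutions are finally obtained by Baire category in $C_{\rm weak}([0,T];L^2)$.

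Recently, Demmel and Wiedemann \cite{DW} gave a short self-contained scheme for the incompressible system, in which a continuous subsolution is perturbed along the leading eigenvector of its Reynolds stress. They obtain fast convergence by giving up pointwise control of the energy density. Their scheme therefore does not provide the bound $\vm \in L^\infty$ asserted in \cite{AF}.

The aim of this note is a direct proof of the results of \cite{AF}, including that bound. We show that each subsolution $z$ admits a perturbation $\zeta$, of a size controlled from below by the defect of $z$, such that \emph{both} $z+\zeta$ and $z-\zeta$ are subsolutions. We toss a coin to choose between them, and repeat. The increments are orthogonal and their partial sums are bounded, so the process converges strongly and the defect tends to zero. The starting subsolution is the mean of the limit, which forces the number of solutions to be infinite. No convex hull, category argument, mollification or rate of convergence is needed, and the perturbations are not required to be small in a weak topology. Discontinuities of the coefficients cost nothing, because we only use that a strict inequality persists near a point of continuity.

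Several ingredients are borrowed. The ansatz in Section \ref{A1} and the use of energy jumps in Section \ref{A3} are those of \cite{AF}, see also \cite{Ch,Fe}. Identity \eqref{key} appears in \cite{DS}, where it serves to find the extreme points of the convex hull. Oscillating along the leading eigenvector is the device of \cite[Lemma 4]{DW}, although our stress perturbation, unlike theirs, is trace free. The potential in Lemma \ref{L1} is a variant of those in \cite{DS,DW}. Laminates are known to be related to martingales, see e.g.\ \cite{BSV,Ca}. For ordinary differential inclusions, the idea of replacing category by probability is due to Bressan, see \cite{BS,CG}. The contribution of this note is to combine two-sided perturbations with random signs, which makes the rest of the usual machinery unnecessary.

Section \ref{M} contains the statements. All of the convex integration is in Section \ref{O}, and it is applied to the Euler system in Section \ref{A}.

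\section{Preliminaries and main results}
\label{M}

Throughout, $p \in C(0,\infty)$ and $P \in C^1(0,\infty)$. We use the notions of solution from \cite[Section 2]{AF}. A pair $[\vr,\vm] \in C_{\rm weak}([0,T]; L^2(\Omega;\R^{1+d}))$ with $\vr \geq 0$ and $p(\vr) \in L^1(Q)$ is a \emph{weak solution} of \eqref{i1}, \eqref{i2} if
\begin{align}
\int_Q \left[ \vr \partial_t \varphi + \vm \cdot \Grad \varphi \right] \dx \dt &= - \intO{ \vr_0 \varphi(0,\cdot) }, \label{M1} \\
\int_Q \left[ \vm \cdot \partial_t \bfphi + \frac{\vm \otimes \vm}{\vr} : \Grad \bfphi + p(\vr) \Div \bfphi \right] \dx \dt &= - \intO{ \vm_0 \cdot \bfphi(0,\cdot) } \label{M2}
\end{align}
for all $\varphi$, $\bfphi$ of class $C^1_c([0,T) \times \Ov{\Omega})$ with $\bfphi \cdot \vc{n}|_{\partial \Omega} = 0$. It is \emph{admissible} if $\mathcal{E}(t) \leq \mathcal{E}(s)$ for a.a.\ $s \in (0,T)$ and all $t \in (s,T]$. As in \cite{AF}, the energy may jump at the initial time.

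The symbol $\mathcal{R}$ denotes the class of Riemann integrable functions, that is, bounded functions that are continuous at almost every point. The hypotheses on the data are
\begin{equation} \label{data}
0 < \underline{\vr} \leq \vr_0 \leq \Ov{\vr} \ \mbox{ in } \Ov{\Omega}, \qquad
\vr_0,\ \vm_0,\ \Div \vm_0 \in \mathcal{R}(\Ov{\Omega}), \qquad \vm_0 \cdot \vc{n}|_{\partial \Omega} = 0 .
\end{equation}
The divergence and the boundary condition have their usual weak meaning:
\begin{equation} \label{green}
\intO{ \vm_0 \cdot \Grad \varphi } = - \intO{ \varphi \, \Div \vm_0 } \quad \mbox{for all } \varphi \in C^1(\Ov{\Omega}).
\end{equation}

\subsection{Solutions with a prescribed energy profile}

\begin{Theorem} \label{T1}
Suppose that $\partial\Omega$ is of class $C^2$ and that \eqref{data} holds. Let $E : [0,T] \to [0,\Ov{E}]$ belong to $\mathcal{R}[0,T]$ or, more generally, be lower semicontinuous at almost every point.

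Then, for every sufficiently large constant $E_0$, problem \eqref{i1}, \eqref{i2} has infinitely many weak solutions such that
\begin{equation} \label{bounds}
\tfrac{1}{2} \underline{\vr} \leq \vr \leq 2 \Ov{\vr} \ \mbox{ everywhere in } Q, \qquad \vm \in L^\infty(Q;\R^d),
\end{equation}
\begin{equation} \label{profile}
\mathcal{E}(t) = E_0 + E(t) \quad \mbox{for a.a. } t \in (0,T).
\end{equation}
\end{Theorem}

\begin{Remark}
The case $E \in \mathcal{R}[0,T]$ is \cite[Theorem 2.1]{AF}. If $P$ is convex, the wider class of profiles is optimal up to changes on null sets. Indeed, the energy is then a convex functional of $[\vr,\vm]$, so $\mathcal{E}$ is lower semicontinuous along any weakly continuous solution satisfying \eqref{bounds}.
\end{Remark}

\subsection{Failure of strong continuity in time}

A weak solution is \emph{strongly continuous} at $\tau$ if the map $t \mapsto [\vr,\vm](t,\cdot) \in L^1(\Omega;\R^{1+d})$ is norm continuous at $\tau$. The second result is \cite[Theorem 2.3]{AF}.

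\begin{Theorem} \label{T2}
Suppose that $\partial\Omega$ is of class $C^2$ and that \eqref{data} holds. Let $\{\tau_n\}_{n=1}^\infty \subset (0,T)$.

Then problem \eqref{i1}, \eqref{i2} has infinitely many admissible weak solutions that are strongly continuous at none of the times $\tau_n$.
\end{Theorem}

\section{A two-sided oscillatory lemma}
\label{O}

We write $y = (t,x)$. Let $\R^{d \times d}_{0,{\rm sym}}$ be the space of symmetric trace free matrices, and equip $Z = \R^d \times \R^{d \times d}_{0,{\rm sym}}$ with the Euclidean norm. For an open set $U \subset Q$, put
\[
W(U) = \left\{ [\vc{w}, \mathbb{V}] \in C^\infty_c(U;Z) \ \Big|\ \partial_t \vc{w} + \Div \mathbb{V} = 0,\ \Div \vc{w} = 0 \right\}.
\]
After extension by zero, this is a subspace of the Hilbert space $H = L^2(Q;Z)$.

\subsection{Plane waves}

\begin{Lemma} \label{L1}
Let $\vc{a}, \vc{b} \in \R^d$ be orthonormal, $\sigma \in \R$, $s > 0$, and set
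\begin{equation} \label{dir}
\widehat{z} = \big[ \vc{a},\ \sigma (\vc{a} \otimes \vc{b} + \vc{b} \otimes \vc{a}) \big] \in Z, \qquad
L = \{ \mu \widehat{z} \ |\ -s \leq \mu \leq s \}.
\end{equation}
Then for any non-empty open $U \subset Q$ and any $\eta > 0$ there is $\zeta \in W(U)$ such that
\[
\dist(\zeta(y), L) < \eta \ \mbox{ for all } y \in U, \qquad \| \zeta \|_H^2 \geq \tfrac{1}{4} s^2 |U| .
\]
\end{Lemma}

\begin{proof}
For $f \in C^\infty_c(U)$, the field $\bfpsi = (\vc{b} \cdot \Grad f)\, \vc{a} - (\vc{a} \cdot \Grad f)\, \vc{b}$ satisfies $\Div \bfpsi = 0$. Hence
\[
\zeta = \big[ \Del \bfpsi,\ - \partial_t \big( \Grad \bfpsi + (\Grad \bfpsi)^{\top} \big) \big] \in W(U).
\]
Fix $\chi \in C^\infty_c(U)$ with $0 \leq \chi \leq s$ and $\int_U \chi^2 \dy > \frac12 s^2 |U|$, and take
\[
f = n^{-3} \chi \cos (n \theta), \qquad \theta = \vc{b} \cdot x - \sigma t .
\]
The field $\zeta$ is a combination of third derivatives of $f$, and all terms in which $\chi$ is differentiated are $O(1/n)$. Since $\Grad \theta = \vc{b} \perp \vc{a}$ and $\partial_t \theta = - \sigma$, we get
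\[
\zeta = \chi \sin(n\theta)\, \widehat{z} + O(1/n) \quad \mbox{uniformly in } U.
\]
By the Riemann--Lebesgue lemma, $\|\zeta\|_H^2 \to \frac12 |\widehat{z}|^2 \int_U \chi^2 \dy > \frac14 s^2 |U|$. So any large $n$ will do.
\end{proof}

\subsection{Subsolutions}

Let $r, q : Q \to \R$ and $\vc{v} : Q \to \R^d$ be bounded, and let $G \subset Q$ be a set of full measure. Assume that
\begin{gather}
\inf_Q r > 0, \qquad \inf_Q \left( q - |\vc{v}|^2 / r \right) > 0, \label{H1} \\
r, \vc{v} \mbox{ are continuous and } q \mbox{ is lower semicontinuous at each point of } G. \label{H2}
\end{gather}
In particular, these functions are measurable. For $y \in Q$ and $z = [\vc{w}, \mathbb{V}] \in Z$, define the \emph{defect}
\[
\mathbb{D}(y,z) = q(y) \mathbb{I} + \mathbb{V} - \frac{ (\vc{v}(y) + \vc{w}) \otimes (\vc{v}(y) + \vc{w}) }{r(y)} .
\]
The set of \emph{subsolutions} is
\[
X_0 = \left\{ z \in W(Q) \ \Big|\ \mathbb{D}(y,z(y)) \mbox{ is positive definite for all } y \in Q \right\}.
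\]
By \eqref{H1}, it contains every element of $W(Q)$ of sufficiently small supremum norm.

For $z \in X_0$, the matrices $\mathbb{D}$ and $(\vc{v} + \vc{w}) \otimes (\vc{v} + \vc{w})/r$ are positive semidefinite, and their sum $q\mathbb{I} + \mathbb{V}$ has trace $dq$. All three are therefore uniformly bounded, and there is a constant $M$ such that
\begin{equation} \label{M0}
|z|, \quad \frac1r, \quad \frac{|\vc{v} + \vc{w}|}{r}, \quad \| \mathbb{D}(\cdot,z) \| \ \leq \ M \quad \mbox{in } Q, \mbox{ for all } z = [\vc{w},\mathbb{V}] \in X_0 .
\end{equation}
Here $\|\cdot\|$ is the operator norm. As $\mathbb{D}$ is a quadratic polynomial in $z$ with bounded coefficients, the functional
\[
I[z] = \frac{1}{|Q|} \int_Q \| \mathbb{D}(y,z(y)) \| \dy
\]
is continuous on $H$.

\begin{Lemma}[Oscillatory Lemma, two-sided form] \label{L2}
There is $c > 0$ such that every $z \in X_0$ admits $\zeta \in W(Q)$ with
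\[
z + \zeta \in X_0, \qquad z - \zeta \in X_0, \qquad \| \zeta \|_H^2 \geq c\, I[z]^3 .
\]
\end{Lemma}

\begin{proof}
Let $z = [\vc{w},\mathbb{V}]$ and put
\[
\delta = \tfrac12 I[z], \qquad s = \frac{\delta}{3M} \in (0,1), \qquad A = \left\{ y \in G \ \big|\ \| \mathbb{D}(y,z(y)) \| > \delta \right\}.
\]
Since $2 \delta = I[z] \leq \delta + M |A|/|Q|$, we have $|A| \geq \delta |Q| / M$.

Fix $y_0 \in A$. Let $\vc{a}$ be a unit eigenvector of $\mathbb{D}(y_0,z(y_0))$ with eigenvalue greater than $\delta$, and write
\[
\frac{\vc{v} + \vc{w}}{r}(y_0) = \alpha \vc{a} + \sigma \vc{b}, \qquad |\vc{b}| = 1, \quad \vc{b} \perp \vc{a}.
\]
Define $\widehat{z}$ and $L$ by \eqref{dir}. When the tensor product is expanded, the terms containing $\vc{b}$ cancel, leaving
\begin{equation} \label{key}
\mathbb{D}(y_0, z(y_0) + \mu \widehat{z}) = \mathbb{D}(y_0,z(y_0)) - \left( 2 \alpha \mu + \frac{\mu^2}{r(y_0)} \right) \vc{a} \otimes \vc{a}.
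\end{equation}
Only the eigenvalue belonging to $\vc{a}$ changes, and for $|\mu| \leq s$ it drops by at most $3Ms = \delta$. Thus the least eigenvalue of $\mathbb{D}(y,z(y) + z')$ is positive for $(y,z')$ in the compact set $\{y_0\} \times L$. By \eqref{H2}, it is lower semicontinuous in $(y,z')$ at each point of this set. Hence there are an open ball $B \subset Q$ centered at $y_0$ and $\eta > 0$ such that
\begin{equation} \label{room}
\mathbb{D}(y,z(y) + z') \mbox{ is positive definite whenever } y \in B \mbox{ and } \dist(z',L) < \eta .
\end{equation}

Countably many of these balls cover $A$. So finitely many of them, $B_1, \dots, B_N$, with segments $L_j$ and numbers $\eta_j$, have a union of measure at least $|A|/2$. The open sets $U_j = B_j \setminus \bigcup_{i<j} \Ov{B}_i$ are disjoint and fill this union up to a null set. Apply Lemma \ref{L1} with $L_j$, $\eta_j$ on each non-empty $U_j$, and let $\zeta$ be the sum of the resulting fields. As $L_j = - L_j$, property \eqref{room} gives $z \pm \zeta \in X_0$. Finally,
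\[
\| \zeta \|_H^2 \geq \frac{s^2 |A|}{8} \geq \frac{|Q|}{72 M^3}\, \delta^3 . \qedhere
\]
\end{proof}

\subsection{Random signs}

\begin{Proposition} \label{P1}
The closure of $X_0$ in $H$ contains infinitely many $z$ with $I[z] = 0$.
\end{Proposition}

\begin{proof}
Call the set of these elements $F$. For each $z \in X_0$, fix a perturbation $\zeta[z]$ given by Lemma \ref{L2}. Let $\ep_0, \ep_1, \dots$ be independent random signs, each equal to $\pm 1$ with probability $\frac12$, and let $\Exp$ denote expectation. Starting from an arbitrary $z_0 \in X_0$, define
\[
z_{k+1} = z_k + \ep_k\, \zeta[z_k] \in X_0 .
\]
The random variable $z_k$ takes finitely many values and depends only on $\ep_0, \dots, \ep_{k-1}$. The increments therefore have mean zero and are pairwise orthogonal for the scalar product $\Exp \langle \cdot, \cdot \rangle_H$. By Lemma \ref{L2} and \eqref{M0},
\[
c \sum_{k<n} \Exp \big( I[z_k]^3 \big) \leq \sum_{k<n} \Exp \| \zeta[z_k] \|_H^2 = \Exp \| z_n - z_0 \|_H^2 \leq 4 M^2 |Q| \quad \mbox{for all } n.
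\]
Hence $z_k$ converges in mean square to some $z_\infty$ with $\Exp z_\infty = z_0$, and $I[z_k] \to 0$ almost surely. A subsequence of $z_k$ converges in $H$ almost surely and $I$ is continuous, so $z_\infty \in F$ almost surely.

If $F$ were finite, $z_0 = \Exp z_\infty$ would lie in its linear span. This finite dimensional space would contain $X_0$, and hence all of $W(Q)$. But Lemma \ref{L1} provides infinitely many non-zero elements of $W(Q)$ with disjoint supports.
\end{proof}

\section{Application to the Euler system}
\label{A}

\subsection{Choice of the coefficients}
\label{A1}

We use one classical fact from elliptic theory, see \cite{ADN} or \cite[Chapter 2]{Gr}. On a bounded $C^2$ domain, the homogeneous Neumann problem for the Laplacian with a bounded right-hand side of zero mean has a solution in $W^{2,\gamma}(\Omega)$ for all $\gamma < \infty$, and so in $C^1(\Ov{\Omega})$. By \eqref{green}, $\Div \vm_0$ has zero mean. Thus there is $\Phi \in C^1(\Ov{\Omega})$ with
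\[
\Del \Phi = \Div \vm_0, \qquad \Grad \Phi \cdot \vc{n}|_{\partial \Omega} = 0 .
\]
Choose $\kappa > 0$ with $\kappa \sup |\Div \vm_0| \leq \frac12 \underline{\vr}$, let $h(t) = \kappa \sin (t/\kappa)$, and set
\[
r = \vr = \vr_0 - h(t) \Div \vm_0, \qquad
\vc{v} = \vm_0 + (h'(t) - 1) \Grad \Phi, \qquad
q = \Lambda(t) - p(\vr) - h''(t) \Phi ,
\]
where $\Lambda(t)$ is determined by
\begin{equation} \label{Lam}
\intO{ \left[ \frac{d}{2}\, q + P(\vr) \right](t,\cdot) } = E_0 + E(t).
\end{equation}
Then $\vr$ satisfies the bounds in \eqref{bounds}, $\vr(0,\cdot) = \vr_0$ and $\vc{v}(0,\cdot) = \vm_0$. Both $\vr$ and $\vc{v}$ are continuous in $t$, uniformly in $x$. Moreover,
\[
\Lambda(t) = \frac{2 (E_0 + E(t))}{d |\Omega|} + \Lambda_0(t),
\]
with $\Lambda_0 \in C[0,T]$ independent of $E_0$. So $r$, $\vc{v}$, $q$ are bounded, and \eqref{H1} holds for all large $E_0$. Condition \eqref{H2} holds on the set $G$ of those $(t,x) \in Q$ for which $E$ is lower semicontinuous at $t$ and $\vr_0$, $\vm_0$, $\Div \vm_0$ are continuous at $x$. This set has full measure.

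\subsection{Solutions with the given energy}
\label{A2}

Let $z = [\vc{w},\mathbb{V}]$ be one of the fields given by Proposition \ref{P1}, and put $\vm = \vc{v} + \vc{w}$. The equality $I[z] = 0$ says that
\begin{equation} \label{exact}
\frac{\vm \otimes \vm}{\vr} = q \mathbb{I} + \mathbb{V} \quad \mbox{a.e. in } Q.
\end{equation}
In particular, $\vm$ determines $z$, so we obtain infinitely many different momenta. Taking the trace gives $|\vm|^2/\vr = dq$. Hence $\vm$ is bounded, and \eqref{Lam} becomes \eqref{profile}. It remains to check that $[\vr,\vm]$ is a weak solution.

Let $[\vc{w}_k, \mathbb{V}_k] \in X_0$ converge to $z$ in $H$. For $\bfphi \in C^\infty_c(\Omega;\R^d)$, the functions
\[
\tau \mapsto \intO{ \vc{w}_k(\tau,\cdot) \cdot \bfphi } = \int_0^\tau \intO{ \mathbb{V}_k : \Grad \bfphi } \dt
\]
converge uniformly on $[0,T]$. Since $|\vc{w}_k| \leq M$, it follows that $\vc{w}$ has a representative in $C_{\rm weak}([0,T];L^2(\Omega;\R^d))$ that is bounded by $M$ at every time. Thus $[\vr,\vm]$ is weakly continuous.

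Now let $\varphi$, $\bfphi$ be test functions as in \eqref{M1}, \eqref{M2}. The identities
\begin{equation} \label{lin}
\int_Q \vc{w} \cdot \Grad \varphi \dx \dt = 0, \qquad
\int_Q \left[ \vc{w} \cdot \partial_t \bfphi + \mathbb{V} : \Grad \bfphi \right] \dx \dt = 0
\end{equation}
hold for the compactly supported fields $[\vc{w}_k,\mathbb{V}_k]$ and pass to the limit. By \eqref{green} and the choice of $\Phi$,
\[
\intO{ \vc{v} \cdot \Grad \varphi } = - h' \intO{ \varphi \, \Div \vm_0 } = \intO{ \varphi\, \partial_t \vr }.
\]
So the left-hand side of \eqref{M1} equals $\int_Q \partial_t (\vr \varphi) \dx \dt$, which proves \eqref{M1}. By \eqref{exact}, \eqref{lin}, the condition $\bfphi \cdot \vc{n}|_{\partial \Omega} = 0$ and the relation $\partial_t \vc{v} = h'' \Grad \Phi$, the left-hand side of \eqref{M2} equals
\[
\int_Q \left[ \vc{v} \cdot \partial_t \bfphi + (\Lambda - h'' \Phi) \Div \bfphi \right] \dx \dt
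= \int_Q \partial_t ( \vc{v} \cdot \bfphi ) \dx \dt = - \intO{ \vm_0 \cdot \bfphi(0,\cdot) }.
\]
This completes the proof of Theorem \ref{T1}. \qed

\begin{Remark}
If $\Div \vm_0 = 0$, we may take $\Phi = 0$, and $\vr = \vr_0$. No regularity of $\partial \Omega$ is then used, provided that vanishing normal traces are understood as in \eqref{green}. This recovers \cite[Remark 2.2]{AF}.
\end{Remark}

\subsection{Points of strong discontinuity}
\label{A3}

To prove Theorem \ref{T2}, apply Theorem \ref{T1} to the non-increasing, hence Riemann integrable, function
\[
E(t) = \sum_{n :\ \tau_n > t} 2^{-n}.
\]
Let $[\vr,\vm]$ be any of the solutions constructed above, and let $J \subset (0,T)$ be the set of full measure on which $\mathcal{E} = E_0 + E$.

Given $s \in J$ and $t \in (s,T]$, choose $t_k \in J \cap (s,t)$ with $t_k \to t$. Then $\vr(t_k,\cdot) \to \vr(t,\cdot)$ uniformly and $\vm(t_k,\cdot) \to \vm(t,\cdot)$ weakly in $L^2$. Consequently,
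\[
\mathcal{E}(t) \leq \liminf_{k \to \infty} \mathcal{E}(t_k) \leq \mathcal{E}(s),
\]
and the solution is admissible.

The functions $\vr$, $1/\vr$ and $\vm$ are bounded uniformly in time, so $\mathcal{E}$ is continuous wherever the solution is strongly continuous. However, $\mathcal{E}(s) - \mathcal{E}(t) \geq 2^{-n}$ for all $s,t \in J$ with $s < \tau_n < t$. Strong continuity therefore fails at every $\tau_n$, and Theorem \ref{T2} follows. \qed

\begin{thebibliography}{99}

\bibitem{AF}
A.~Abbatiello and E.~Feireisl.
\newblock On strong continuity of weak solutions to the compressible Euler system.
\newblock arXiv:1904.13232, 2019.

\bibitem{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg.
\newblock Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I.
\newblock {\em Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem{BSV}
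N.~Boros, L.~Sz\'ekelyhidi, Jr., and A.~Volberg.
\newblock Laminates meet Burkholder functions.
\newblock arXiv:1109.4865, 2011.

\bibitem{BS}
A.~Bressan and V.~Staicu.
\newblock Random extremal solutions of differential inclusions.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 23, 2016.

\bibitem{Ca}
G.~Cassese.
\newblock Martingales, laminates and minimal Korn inequalities.
\newblock arXiv:2512.02784, 2025.

\bibitem{Ch}
E.~Chiodaroli.
\newblock A counterexample to well-posedness of entropy solutions to the compressible Euler system.
\newblock {\em J. Hyperbolic Differ. Equ.}, 11:493--519, 2014.

\bibitem{CG}
G.~Colombo and V.~V. Goncharov.
\newblock Brownian motion and exposed solutions of differential inclusions.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 20, 2013.

\bibitem{DS}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock On admissibility criteria for weak solutions of the Euler equations.
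\newblock {\em Arch. Ration. Mech. Anal.}, 195:225--260, 2010.

\bibitem{DW}
J.~Demmel and E.~Wiedemann.
\newblock Global existence of admissible weak solutions for the incompressible Euler equations.
\newblock arXiv:2612.15427, 2026.

\bibitem{Fe}
E.~Feireisl.
\newblock Weak solutions to problems involving inviscid fluids.
\newblock In {\em Mathematical Fluid Dynamics, Present and Future}, Springer Proc. Math. Stat. 183, pages 377--399. Springer, Tokyo, 2016.

\bibitem{Gr}
P.~Grisvard.
\newblock {\em Elliptic Problems in Nonsmooth Domains}.
\newblock Pitman, Boston, 1985.

\end{thebibliography}

\end{document}
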